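\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{On the Strong Transitivity Problem of Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton is strongly transitive if the forward images of any non-empty open set cover the whole space. It is locally eventually onto if one of these images already does. Strong transitivity is known to be decidable for linear cellular automata and for group cellular automata. We settle the general case. Over a fixed alphabet, the following two sets of open, topologically mixing, one-dimensional cellular automata are recursively inseparable:
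\begin{enumerate}[(i)]
\item those that are locally eventually onto, and
\item those for which some non-empty proper subshift is its own preimage.
\end{enumerate}
Hence both properties are undecidable in every dimension, and so is simplicity of the $C^*$-algebra of an open one-dimensional cellular automaton.

In dimension two we show that neither of the properties, nor its negation, is semi-decidable.
\end{abstract}

\section{Introduction}

A cellular automaton is given by a finite table, so for each of its global properties one can ask for an algorithm that reads the property off the table. For injectivity and surjectivity such algorithms exist in dimension one \cite{Amoroso72} but not in dimension two \cite{Kari94}. Properties of the iterates tend to be undecidable already in dimension one. This is so for nilpotency \cite{Kari92}, for periodicity \cite{KariOllinger08}, for sensitivity, transitivity and mixing \cite{Lukkarila10}, and for conjugacy \cite{JalonenKari20}.

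The subject of this paper is \emph{strong transitivity}, which asks that the preimages of every configuration under the iterates form a dense set. It is one of the levels in the topological classification of linear cellular automata by Manzini and Margara \cite{ManziniMargara99}, who showed how to decide it for those automata. Castronuovo, Dennunzio and Margara \cite{CDM26} recently proved it decidable for group cellular automata. Haugland, Larsen, Omland and Rustad \cite{HLOR26} study the stronger property of being \emph{locally eventually onto}. They single out the open automata that are neither bijective nor bipermutive as the difficult case, and give an effectively checkable sufficient condition. To our knowledge it has been open whether either property is decidable for general one-dimensional cellular automata.

The usual reductions do not apply. They produce automata that are reversible, or not surjective, or contain an autonomous control track of one of these two kinds. Over a non-trivial alphabet no such automaton is strongly transitive.

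In Section \ref{sec:one} we prove that both properties are undecidable, even for open and mixing automata over one fixed alphabet. In particular no decidable condition characterizes the locally eventually onto open automata. We start from the idea behind the undecidability of conjugacy by Jalonen and Kari \cite{JalonenKari20}. They let a control track switch an invertible action on a second track on and off, and they use compactness to turn the death of every control orbit into a uniform bound. In their construction the action stops where the control has died, and death spreads by itself. In ours the action is allowed only where the control has died, and it overwrites the control. Death does not spread by itself, but it can be kept up for as long as we like by choosing suitable preimages. The control has to be invertible, so nilpotency is replaced by mortality of reversible cellular automata \cite{KariOllinger08,KariLukkarila09}.

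In Section \ref{sec:two} we use the valid paths of \cite{Kari94}, which also drive the two-dimensional part of \cite{JalonenKari20}. We show that in dimension two the problems are not semi-decidable in either direction.

\section{Preliminaries}

\subsection{Symbolic dynamics}

We write $\NN=\{0,1,2,\dots\}$ and $\ZZ_2$ for the group with two elements. Intervals such as $[i,j]$ and $[i,j)$ consist of integers and may be empty. Composition is written as juxtaposition, with the rightmost map applied first.

Let $A$ be a finite \emph{alphabet}. The elements of $A^{\ZZ^d}$ are \emph{configurations}, and the elements of $\ZZ^d$ are \emph{cells}. A \emph{cylinder} on a finite set $D$ of cells is the set $[w]$ of all configurations that agree on $D$ with a given $w\in A^D$. The cylinders are a base of a compact topology. The \emph{shift} by $v\in\ZZ^d$ is given by $\sigma_v(c)_i=c_{i+v}$, and in dimension one we put $\sigma=\sigma_1$. A \emph{subshift} is a closed set that is invariant under all shifts. When $A$ is a product, we regard a configuration as a tuple of configurations, called its \emph{tracks}.

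\subsection{Cellular automata}

A \emph{cellular automaton} is a continuous map $F\colon A^{\ZZ^d}\to A^{\ZZ^d}$ commuting with the shifts. Equivalently \cite{Hedlund69}, it has a \emph{radius} $r$ and a local rule that computes $F(c)_i$ from the cells $i+[-r,r]^d$ of $c$. Algorithms receive $F$ as the table of its local rule. We call $F$ \emph{reversible} if it is bijective, in which case $F^{-1}$ is a cellular automaton. We call $F$ \emph{open} if it maps open sets to open sets. Further, $F$ is
\begin{itemize}
\item \emph{mixing} if for all non-empty open $U,V$ the set $F^t(U)$ meets $V$ for all large $t$,
\item \emph{strongly transitive} if $\bigcup_{t\in\NN}F^t(U)=A^{\ZZ^d}$ for every non-empty open $U$,
\item \emph{locally eventually onto} if for every non-empty open $U$ there is $t$ with $F^t(U)=A^{\ZZ^d}$.
\end{itemize}
The last property implies the other two. A strongly transitive automaton is surjective, since otherwise it would have an open set $U$ and a configuration outside both $U$ and the image of $F$.

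An \emph{exceptional set} of $F$ is a closed set $E$ with $\emptyset\neq E\neq A^{\ZZ^d}$ and $F^{-1}(E)=E$. Its complement is a non-empty open set that $F$ maps into itself. This gives the following.

\begin{proposition}\label{prop:exceptional}
A cellular automaton with an exceptional set is not strongly transitive.
\end{proposition}

Two disjoint sets are \emph{recursively inseparable} if no decidable set contains one of them and is disjoint from the other.

\section{Reversible and additive cellular automata}

Our reduction combines a reversible automaton, which carries the undecidable problem, with additive automata, which supply a choice of preimages. This section collects what we need about each. None of it is essentially new.

\subsection{Preliminary results about mortality}

Let $R$ be a reversible cellular automaton on $B^\ZZ$, let $r\geq1$ be a radius of both $R$ and $R^{-1}$, and let $H\subseteq B^r$ be a non-empty set of \emph{halting words}. Define the subshift
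\[
Y(R,H)=\{b\in B^\ZZ\mid\text{for all $n\in\ZZ$, no halting word appears in }R^n(b)\}.
\]
The pair $(R,H)$ is \emph{mortal} if $Y(R,H)$ is empty. Mortality is undecidable \cite{KariOllinger08,KariLukkarila09}. We want this for a fixed alphabet, so we recall the reduction. It rests on the following consequence of the undecidability of the $4$-way deterministic tiling problem.

\begin{theorem}[\cite{Lukkarila09}]\label{thm:tiling}
Consider finite sets of Wang tiles in which every tile is determined by its west and south colors, and also by its east and north colors. It is undecidable whether such a set tiles the plane.
\end{theorem}

\begin{proposition}\label{prop:mortal}
Let $B=\ZZ_2^3$. From a tile set as in Theorem \ref{thm:tiling} one can compute a pair $(R,H)$ over $B$ that is mortal if and only if the tile set does not tile the plane.
\end{proposition}

\begin{proof}
Encode the colors as distinct binary words of some length $m\geq2$. The map $(\text{west},\text{south})\mapsto(\text{east},\text{north})$ is an injection defined on a subset $D$ of $\ZZ_2^m\times\ZZ_2^m$. Extend it to a permutation $\pi$ of $\ZZ_2^m\times\ZZ_2^m$.

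Write a configuration over $B$ as three binary tracks $(\mu,\alpha,\beta)$. A \emph{block} is an interval on which $\mu$ reads $10^{m-1}$. Distinct blocks are disjoint. The automaton $R$ first applies $\pi$ to the content of $(\alpha,\beta)$ in every block, and then moves the track $\alpha$ by $m$ cells to the right. It is reversible, and $r=2m$ is a radius of $R$ and of $R^{-1}$. A word of length $r$ is halting if its $\mu$-track does not appear in the periodic sequence $\cdots10^{m-1}10^{m-1}\cdots$, or if it begins with a block whose content is not in $D$.

A configuration $b$ lies in $Y(R,H)$ exactly when its blocks partition $\ZZ$ and every block of every $R^n(b)$ has its content in $D$. Number the blocks consecutively, and place at $(j,n-j)$ the tile whose west and south colors are in block $j$ of $R^n(b)$. By the definition of $R$, the north color of this tile is the south color of the tile at $(j,n-j+1)$, and its east color is the west color of the tile at $(j+1,n-j)$. So we have a tiling. Conversely, a tiling gives an element of $Y(R,H)$ by the same correspondence.
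\end{proof}

\subsection{Example: An additive automaton whose preimages can be steered}

Let $C$ be a finite abelian group and $k\geq1$. Define the cellular automaton $X_k$ on $C^\ZZ$ by
\[
X_k(c)_i=c_i+c_{i+k}.
\]

\begin{proposition}\label{prop:additive}
The automaton $X_k$ has the following properties.
\begin{enumerate}[(a)]
\item Given $k$ consecutive cells, every configuration has exactly one preimage with prescribed values in those cells.
\item If $c$ and $e$ agree on $[i,i+k)$, and $X_k(c)$ and $X_k(e)$ agree on $[i,i+n)$, then $c$ and $e$ agree on $[i,i+n+k)$.
\item For $n\geq0$, every cylinder on $[i,i+n+k)$ is mapped onto a cylinder on $[i,i+n)$. For $n=0$ this is the whole space. In particular $X_k$ is a surjective local homeomorphism.
\item If $C=\ZZ_2$ and $c$ has period $2^n$, then $X_1^{2^n}(c)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equation $X_k(c)_i=c_i+c_{i+k}$ can be solved for $c_i$ and for $c_{i+k}$. This gives (a) and (b), and together they give (c). In characteristic two we have $(\id+\sigma)^{2^n}=\id+\sigma^{2^n}$, which gives (d).
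\end{proof}

We will use (a) when following an orbit backwards. At each step we may choose the values of $k$ consecutive cells, at any place. We have no control over the other cells.

\section{One-dimensional case}\label{sec:one}

We first prove the inseparability result. We then derive consequences for restricted classes of automata and for the associated $C^*$-algebras.

\subsection{Strong transitivity of one-dimensional cellular automata}

\begin{theorem}\label{thm:main}
Let $A$ be an alphabet with $512$ letters. The following two sets of open and mixing cellular automata on $A^\ZZ$ are recursively inseparable:
\begin{enumerate}[(i)]
\item those that are locally eventually onto, and
\item those that have a subshift as an exceptional set.
\end{enumerate}
\end{theorem}

Let $B=\ZZ_2^3$, and let $R$, $r$ and $H$ be as in Proposition \ref{prop:mortal}. We will construct an open and mixing cellular automaton $F$ such that
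\begin{align*}
(R,H)\text{ is mortal}&\implies F\text{ is locally eventually onto},\\
(R,H)\text{ is not mortal}&\implies F\text{ has a subshift as an exceptional set}.
\end{align*}

Put
\[
u=2r+1,\qquad k=r+u,\qquad C=B\times\ZZ_2,\qquad A=\ZZ_2\times C\times C.
\]
A configuration is a triple $(g,h,f)$, consisting of the \emph{switch track} $g\in\ZZ_2^\ZZ$, the \emph{noise track} $h=(h',h'')\in C^\ZZ$ and the \emph{data track} $f=(b,s)\in C^\ZZ$. There is a \emph{flag} in cell $i$ if $s_i=1$. Cell $i$ is \emph{on} if $g_j=1$ for some $j\in(i-k,i]$, and it is \emph{off} otherwise.

We define three permutations of the data track. The first one runs $R$ and moves everything to the left:
\[
M(b,s)=\big(\sigma^{r+1}R(b),\ \sigma^{r+1}(s)\big).
\]
Since $R^{-1}$ has radius $r$,
\begin{equation}\label{eq:M}
M^{-1}(f)_i\text{ depends only on the cells }[i-u,i)\text{ of }f.
\end{equation}
The other two depend on $g$ and $h$.
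\begin{itemize}
\item $P_{g,h}$ adds $h'_i$ to $b_i$ if cell $i$ is on and there is a flag in $[i-k,i+k]$.
\item $Q_{g,h}$ adds $h''_i$ to $s_i$ if cell $i$ is on and a halting word of $b$ begins in $[i-k,i+k]$.
\end{itemize}
They make no other changes. Neither map alters what its own condition reads, so both are involutions. Now define
\[
F(g,h,f)=\big(X_1(g),\ X_k(h),\ MP_{g,h}Q_{g,h}(f)\big).
\]
This is a reversible cellular automaton followed by $X_1\times X_k\times\id$. Hence $F$ is a surjective local homeomorphism, and in particular it is open. By Proposition \ref{prop:additive}(a), the preimages of $(\bar g,\bar h,\bar f)$ are obtained as follows. We choose the value of $g$ in one cell and the values of $h$ in $k$ consecutive cells. This determines $g$ and $h$, and then
\begin{equation}\label{eq:back}
f=Q_{g,h}P_{g,h}M^{-1}(\bar f).
\end{equation}

The main step is to show that a single flag is enough to reach any cylinder. Informally, follow an orbit backwards, so that the data flow to the right. We spend the choice on the switch track on keeping a fixed band of $k$ cells on. As a side effect, a growing zone to the right of the band is off. We spend the choice on the noise track inside the band. There the flag lets us write a halting word, and the halting word lets us write a new flag, so the flag is never lost. Meanwhile we overwrite all data that leave the band, and the noise cannot disturb them in the zone that is off. The last few choices of noise are used to set the noise track itself.

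Denote by $W_p$ the set of configurations with a flag in cell $p$.

\begin{proposition}\label{prop:write}
For every non-empty open set $U\subseteq A^\ZZ$ there are integers $p_0<0$ and $t_0>0$ such that $W_p\subseteq F^t(U)$ whenever $p\leq p_0$ and $t\geq t_0-p$.
\end{proposition}

\begin{proof}
For large $n$ the set $U$ contains a configuration whose switch track has period $2^n$. By Proposition \ref{prop:additive}(d), the open set $F^{2^n}(U)$ contains a configuration $(0,\eta,\varphi)$. So it contains the cylinder $[w]$ determined by this configuration on some interval $[-L,L]$. Put
\[
\ell=2L+1,\qquad p_0=-L-r-u\ell,\qquad t_0=2^n+L+1.
\]
It suffices to prove that $W_p\subseteq F^T([w])$ whenever $p\leq p_0$ and $T\geq L+1-p$. Note that then $T>\ell$.

Let $y\in W_p$, and write $\eta^t=X_k^t(\eta)$ and $\varphi^t=M^t(\varphi)$. We choose configurations $z^t=(g^t,h^t,f^t)$ for $t=T,T-1,\dots,0$ with $z^T=y$ and $F(z^t)=z^{t+1}$, and show that $z^0\in[w]$.

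\emph{The switch track.} For every $t<T$ choose $g^t_p=1$. Put $e_t=p+T-1-t$. Then
\begin{equation}\label{eq:quiet}
g^t_i=0\qquad\text{for all }i\in(p,e_t].
\end{equation}
For $t=T-1$ the interval is empty. For smaller $t$ we use $g^t_{i+1}=g^t_i+g^{t+1}_i$. With $i=p$ this gives $g^t_{p+1}=0$. With $i\in(p,e_{t+1}]$ it gives $g^t_{i+1}=g^t_i$, by downward induction on $t$. Since $e_t=e_{t+1}+1$, this proves \eqref{eq:quiet}. Consequently, for every $t<T$, the cells of the \emph{band} $[p,p+k)$ are on in $z^t$, and the cells of $[p+k,e_t]$ are off.

\emph{The noise track for $\ell\leq t<T$.} We choose $h^t$ on the band so that
\begin{equation}\label{eq:pen}
z^t\in W_p\qquad\text{and}\qquad f^t=\varphi^t\text{ on }[p+r,p+k).
\end{equation}
To see that this is possible, suppose that $z^{t+1}\in W_p$, as holds for $t=T-1$, and follow \eqref{eq:back}. The map $M^{-1}$ moves the flag to $p+r+1$, which lies in the band. Hence $P_{g^t,h^t}$ adds the first noise component to $b$ in every cell of the band. Choose this component so that the resulting $b$-track reads a halting word on $[p,p+r)$ and agrees with the $b$-track of $\varphi^t$ on $[p+r,p+k)$. Because of this halting word, $Q_{g^t,h^t}$ adds the second noise component to $s$ in every cell of the band. Choose that component so that there is a flag at $p$, and so that the $s$-track agrees with that of $\varphi^t$ on $[p+r,p+k)$. Now \eqref{eq:pen} holds, and we can continue.

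\emph{The noise track for $0\leq t<\ell$.} We choose $h^t=\eta^t$ on $[-L,-L+k)$. By Proposition \ref{prop:additive}(b) and downward induction, $h^t=\eta^t$ on $[-L,-L+k(\ell-t))$. In particular $h^0=\eta$ on $[-L,L]$.

\emph{The data track.} Put $a_t=p+r+u\max\{0,\ell-t\}$. We claim that for $0\leq t<T$
\begin{equation}\label{eq:data}
f^t=\varphi^t\text{ on }[a_t,e_t].
\end{equation}
For $t=T-1$ the interval is empty. Let $t<T-1$, suppose that \eqref{eq:data} holds for $t+1$, and let $i\in[a_t,e_t]$.

If $i<p+k$, then $a_t<p+r+u$. So $t\geq\ell$, and $f^t_i=\varphi^t_i$ by \eqref{eq:pen}.

If $i\geq p+k$, then cell $i$ is off, so $f^t_i=M^{-1}(f^{t+1})_i$. Also $\varphi^t_i=M^{-1}(\varphi^{t+1})_i$. By \eqref{eq:M} it is enough to check that $[i-u,i)\subseteq[a_{t+1},e_{t+1}]$. On the right we have $i-1\leq e_t-1=e_{t+1}$. On the left, if $t\geq\ell$ then $i-u\geq p+r=a_{t+1}$, and if $t<\ell$ then $i-u\geq a_t-u=a_{t+1}$. This proves \eqref{eq:data}.

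Finally, $p<a_0\leq-L$ and $e_0\geq L$. So on $[-L,L]$ we have $g^0=0$ by \eqref{eq:quiet} and $f^0=\varphi$ by \eqref{eq:data}. We saw that $h^0=\eta$ there. Thus $z^0\in[w]$.
\end{proof}

Mortality is needed only to obtain the first flag.

\begin{proposition}\label{prop:flag}
If $(R,H)$ is mortal, then there is $N\in\NN$ such that
\[
A^\ZZ=\bigcup_{0\leq n\leq N}\ \bigcup_{|j|\leq N}F^n(W_j).
\]
\end{proposition}

\begin{proof}
The sets $F^n(W_j)$ with $n\in\NN$ and $j\in\ZZ$ are open. By compactness it is enough to show that they cover $A^\ZZ$. Let $Z$ be the set of configurations that they miss. Elements of $Z$ have no flags, and $F^{-1}(Z)\subseteq Z$.

Suppose that $y\in Z$ has data track $(b,0)$. As there are no flags, the map $P_{g,h}$ does nothing in \eqref{eq:back}. So every preimage of $y$ has the $b$-track $\sigma^{-r-1}R^{-1}(b)$. If a halting word began in a cell $j$ of this track, then a preimage with $g_j=1$ and $h''_j=1$ would have a flag at $j$. This is impossible, so no halting word appears in $R^{-1}(b)$.

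Repeating the argument with a preimage in place of $y$, we see that no halting word appears in $R^{-n}(b)$ for any $n\geq1$. Let $b^*$ be a limit point of the sequence $(R^{-n}(b))_{n\geq1}$. For every $m\in\ZZ$ the configuration $R^m(b^*)$ is a limit of configurations without halting words. Hence $b^*\in Y(R,H)$, which contradicts mortality. So $Z$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The local rule of $F$ can be computed from $(R,H)$, we have $|A|=2\cdot16\cdot16=512$, and $F$ is open. Let $U$ be a non-empty open set, and let $p_0$ and $t_0$ be given by Proposition \ref{prop:write}. Every non-empty open set $V$ meets $W_p$ for some $p\leq p_0$, and then $V$ meets $F^t(U)$ for all $t\geq t_0-p$. So $F$ is mixing, whether or not $(R,H)$ is mortal.

\textbf{(i)} Suppose that $(R,H)$ is mortal. Shifting the cover in Proposition \ref{prop:flag}, we find that $A^\ZZ$ is covered by the sets $F^n(W_p)$ with $0\leq n\leq N$ and $p\in[p_0-2N,p_0]$. Let $t=t_0-p_0+3N$. For such $n$ and $p$ we have $t-n\geq t_0-p$, and therefore
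\[
F^n(W_p)\subseteq F^n\big(F^{t-n}(U)\big)=F^t(U).
\]
Hence $F^t(U)=A^\ZZ$, and $F$ is locally eventually onto.

\textbf{(ii)} Suppose that $(R,H)$ is not mortal. Let $Y'=Y(R,H)\times\{0\}$ be the set of data tracks with $b\in Y(R,H)$ and no flags. The maps $P_{g,h}$ and $Q_{g,h}$ fix every element of $Y'$, and $M(Y')=Y'$. So for all $g$ and $h$ the bijection $MP_{g,h}Q_{g,h}$ maps $Y'$ onto itself. It follows that the non-empty proper subshift
\[
E=\ZZ_2^\ZZ\times C^\ZZ\times Y'
\]
satisfies $F^{-1}(E)=E$.

The two sets in the statement are disjoint by Proposition \ref{prop:exceptional}. A decidable set separating them would decide mortality, contrary to Theorem \ref{thm:tiling} and Proposition \ref{prop:mortal}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $d\geq1$ and $|A|=512$. For a given open and mixing cellular automaton $F$ on $A^{\ZZ^d}$ the following hold:
\begin{enumerate}
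\item It is undecidable whether $F$ is strongly transitive.
\item It is undecidable whether $F$ is locally eventually onto.
\end{enumerate}
Moreover, the negations of these two properties are not semi-decidable.
\end{corollary}

\begin{proof}
Let $d=1$. The automaton constructed above has both properties if the tile set does not tile the plane. It has neither if the tile set does, by Proposition \ref{prop:exceptional}. Non-tileability is semi-decidable by compactness, so by Theorem \ref{thm:tiling} tileability is not semi-decidable.

For $d>1$, apply the one-dimensional automaton separately on every line parallel to the first axis. It is surjective and a cylinder involves only finitely many lines, so the new automaton is open and mixing. For the same reason it is locally eventually onto in case (i). In case (ii), the configurations all of whose lines belong to $E$ form an exceptional set.
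\end{proof}

\subsection{Restricted cases}

Open one-dimensional cellular automata are closing, so their periodic points are dense \cite{BoyleKitchens99}. Hence the automata in Theorem \ref{thm:main} are all chaotic in the sense of Devaney, and the problems remain undecidable under this promise as well. They also have a very restricted form, since each is a reversible automaton followed by an additive one. For each of these two classes separately the problem is decidable. This is trivial for reversible automata, where the constant configurations form an exceptional set, and it is contained in \cite{CDM26} for additive ones.

The theorem also limits how soon one can expect a cylinder to cover the space.

\begin{corollary}
Let $|A|=512$. There is no total computable function $n(F)$ of the local rule such that every open, locally eventually onto cellular automaton $F$ on $A^\ZZ$ maps all cylinders on a single cell onto $A^\ZZ$ in $n(F)$ steps.
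\end{corollary}

\begin{proof}
Let $F$ be the automaton constructed from $(R,H)$. By Proposition \ref{prop:additive}(c), the image of a cylinder under $F$ is a finite union of cylinders, which can be computed. So we can test whether $F^{n(F)}(W_0)=A^\ZZ$. If $(R,H)$ is mortal, the test succeeds. Otherwise it fails, because $F^t(W_0)$ never meets $E$. This would decide mortality.
\end{proof}

\subsection{Simplicity of $C^*$-algebras}

A surjective local homeomorphism $F$ of a compact metric space has an associated Deaconu--Renault algebra $C^*(F)$. We use two standard facts about it \cite{Renault00}. First, an exceptional set of $F$ gives a non-zero proper ideal. Second, $C^*(F)$ is simple if $F$ has no exceptional set and the set $\{x\mid F^m(x)=F^n(x)\}$ has empty interior whenever $m\neq n$.

\begin{corollary}
Given a one-dimensional cellular automaton $F$ that is a surjective local homeomorphism, it is undecidable whether $C^*(F)$ is simple.
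\end{corollary}

\begin{proof}
Consider the automata constructed for Theorem \ref{thm:main}. In case (ii) the algebra is not simple. In case (i) there is no exceptional set. Suppose that $F^m=F^n$ on a non-empty open set $U$, where $m<n$. Some $F^t$ maps $U$ onto $A^\ZZ$ and commutes with $F$, so $F^m=F^n$ everywhere. Surjectivity then gives $F^{n-m}=\id$, but $F$ is not injective. So in case (i) the algebra is simple.
\end{proof}

\section{Two-dimensional case}\label{sec:two}

Corollary \ref{cor:main} leaves the possibility that strong transitivity always has a finite certificate. We now exclude this in dimension two. In this section the alphabet is part of the input, and the automata need not be open.

\subsection{Strong transitivity of two-dimensional cellular automata}

An \emph{orientation} consists of an alphabet $D$, a number $\rho\geq1$, a set of \emph{valid} patterns in $D^{[-\rho,\rho]^2}$, and a map $\delta\colon D\to[-\rho,\rho]^2\setminus\{(0,0)\}$. A cell $p$ is \emph{valid} in $c\in D^{\ZZ^2}$ if the pattern around it is valid. Its \emph{successor} is $p+\delta(c_p)$. A \emph{valid cycle} is a finite cyclic sequence of distinct valid cells in which each cell is followed by its successor.

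An orientation defines a cellular automaton $K$ on $(D\times\ZZ_2)^{\ZZ^2}$ by
\[
K(c,a)_p=\begin{cases}
(c_p,\ a_p+a_{p+\delta(c_p)}),&\text{if $p$ is valid in $c$,}\\
(c_p,\ a_p),&\text{otherwise.}
\end{cases}
\]
If some configuration $c$ has a valid cycle, then the bits of $K(c,a)$ along the cycle always sum to zero, so $K$ is not surjective. If there are no valid cycles, then any finitely many of the equations for a preimage can be solved by treating successors first. In that case $K$ is surjective by compactness. The undecidability of surjectivity is proved using automata of this kind, and we state it in the corresponding form.

\begin{theorem}[\cite{Kari94,Durand94}]\label{thm:cycles}
Given an orientation, it is undecidable whether some configuration has a valid cycle.
\end{theorem}

The first track of $K$ never changes, so $K$ itself is not strongly transitive. We compose it with an additive automaton that shrinks cylinders faster than $K$ enlarges them.

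\begin{theorem}\label{thm:two}
From an orientation one can compute a two-dimensional cellular automaton $G$ such that
\begin{enumerate}[(i)]
\item if no configuration has a valid cycle, then $G$ is locally eventually onto, and
\item if some configuration has a valid cycle, then $G$ is not surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
Add a letter $\#$ to $D$, give it any direction, and declare every pattern containing $\#$ invalid. This does not affect the existence of valid cycles. Give $D\times\ZZ_2$ the structure of an abelian group, put $k=2\rho+1$, and let $X$ apply $X_k$ first to every row and then to every column. Define $G=KX$. If there is a valid cycle, then $K$ is not surjective, and so neither is $G$.

Suppose that there are no valid cycles. Call a cylinder on an $n\times n$ square an \emph{$n$-cylinder}. We claim that the image of an $n$-cylinder under $K$ contains an $(n+2\rho)$-cylinder.

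Let $S$ be the square of the given cylinder, and let $S'$ be $S$ together with a surrounding frame of width $\rho$. Take a configuration $x$ in the cylinder whose first track is $\#$ on the frame. Let $y$ agree with $K(x)$ on $S'$, and let $z$ be any preimage of $y$, which exists because $K$ is surjective. The first tracks of $z$ and $x$ agree on $S'$. So the frame is invalid in both, and the cells of $S$ have the same validity and the same successors in both. These successors lie in $S'$. As there are no valid cycles, following successors from any cell of $S'$ leads to an invalid cell of $S'$. At that cell the bits of $z$ and $x$ are both equal to the bit of $y$. Working back along the path, we get $z=x$ on $S'$. Thus $z$ lies in the given cylinder, and the claim follows.

By Proposition \ref{prop:additive}(c), if $n>k$ then $X$ maps an $n$-cylinder onto an $(n-k)$-cylinder. By the claim, its image under $G$ then contains an $(n-1)$-cylinder. If $n\leq k$, then $X$ maps an $n$-cylinder onto the whole space, and so does $G$. Hence $G^n$ maps every $n$-cylinder onto the whole space.
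\end{proof}

\begin{corollary}
For two-dimensional cellular automata, none of the following is semi-decidable: being strongly transitive, being locally eventually onto, and the negations of these two properties.
\end{corollary}

\begin{proof}
The negations were treated in Corollary \ref{cor:main}. The existence of a valid cycle is semi-decidable, so by Theorem \ref{thm:cycles} its absence is not. By Theorem \ref{thm:two}, the absence of valid cycles is equivalent to either of the two properties of $G$.
\end{proof}

\section{Conclusion}

We have shown that no algorithm tells apart the open, mixing, one-dimensional cellular automata that are locally eventually onto from those that have an exceptional subshift. So strong transitivity is undecidable, and the same is true of every property that lies between being locally eventually onto and having no exceptional set. In dimension two we also ruled out finite certificates for strong transitivity. That argument uses the undecidability of surjectivity, which has no counterpart in dimension one.

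\begin{question}
Is it semi-decidable whether a one-dimensional cellular automaton is locally eventually onto?
\end{question}

Our construction needs both several tracks and a two-sided lattice. On $A^\NN$ the moving data track would receive arbitrary letters from the boundary when we take preimages, and the exceptional set would be lost.

\begin{question}
Is strong transitivity undecidable for one-sided cellular automata? Is it undecidable over the binary alphabet?
\end{question}

Finally, the proof of Proposition \ref{prop:write} depends on our being free to choose the noise. Positive expansivity is a condition on all pairs of orbits, and so on all choices of noise. Our method does not decide whether that property is decidable.

\end{document}
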